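# Models of CM points without the reflex field, and singular K3 surfaces over their fields of moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taelman classified the models of a CM abelian variety, a CM K3 surface, or a special point of a Shimura stack over number fields containing the reflex field of the object. We remove this hypothesis. As an application, a singular K3 surface of fundamental discriminant with at most ten prime factors is defined over its field of moduli, and ten is optimal. Also, all 439 singular K3 surfaces with primitive transcendental lattice whose discriminant is one of the 101 known ones with one class per genus are defined over $\mathbb Q$.

## 1. Introduction

Number fields are subfields of $\bar{\mathbb Q}\subset\mathbb C$. We write $\iota$ for complex conjugation and $\chi$ for the cyclotomic character. The Artin map $\mathrm{art}_K$ sends uniformizers to geometric Frobenius elements. Homomorphisms from Galois groups are assumed continuous.

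A *model* of a complex object $x$ over $F$ is an object $\xi$ over $F$ with an isomorphism $\xi_{\mathbb C}\cong x$. The set of isomorphism classes of models is $\mathcal B(x,F)$.

### 1.1. Previous results

Let $x$ be a CM abelian variety, a CM K3 surface, or a special point of a Shimura stack. Let $E$ be its reflex field, $C$ the centralizer of its Mumford–Tate torus, and $\mathrm{rec}$ the reciprocity map on $\mathrm{Gal}_E$.

For $F\supset E$, Taelman [Ta] identifies $\mathcal B(x,F)$ with the set of integral adelic Galois representations satisfying $\rho(\sigma)\in C(\mathbb Q)\,\mathrm{rec}(\sigma)$, subject in the geometric cases to a polarization condition. Valloni [Va] constructs explicit fields of definition of CM K3 surfaces, and these again contain $E$. For abelian varieties and K3 surfaces $E$ is a CM field. So these results never apply to $\mathbb Q$, or to any field with a real place.

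The effect of a single automorphism outside $\mathrm{Gal}_E$ is known. For abelian varieties this is due to Tate and Deligne, and for Shimura varieties to Langlands, Milne–Shih, Borovoi and Milne; see §2 and the non-abelian reciprocity laws of [MS]. These theorems are our input. Deligne's theorem also describes potentially CM abelian varieties up to isogeny through the Taniyama group, so part (2) of Theorem A is the part closest to known results.

### 1.2. Models over arbitrary number fields

A *CM Hodge structure* is an object of the Tannakian category of rational Hodge structures generated by the $H_1$ of CM abelian varieties. For such an $H$ and **any** $\sigma\in\mathrm{Gal}_{\mathbb Q}$ we define $f_H(\sigma)\in \mathrm{GL}(H\otimes\mathbb A_f)$, following Tate.

Decompose $H$ into simple summands. On a summand $\mathbb Q(m)$, let $f_H(\sigma)=\chi(\sigma)^m$. Any other summand is a line over a CM field $K\subset\bar{\mathbb Q}$. Its eigenline for $\varphi:K\to\mathbb C$ has type $(-n(\varphi),-n(\iota\varphi))$, where $n(\varphi)+n(\iota\varphi)=w$ is constant. Choose $w_\varphi\in\mathrm{Gal}_{\mathbb Q}$ extending $\varphi$, with $w_{\iota\varphi}=\iota w_\varphi$. On this summand $f_H(\sigma)$ is multiplication by a finite idele $f$ of $K$ such that
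$$
\mathrm{art}_K(f)=\prod_\varphi\big(w_{\sigma\varphi}^{-1}\,\sigma\, w_\varphi\big)^{n(\varphi)},\qquad f\bar f\in\chi(\sigma)^wK^\times. \tag{1}
$$
Such an $f$ exists and is unique modulo $K^\times$. The coset $\mathrm{GL}(H)f_H(\sigma)$ is independent of all choices (Lemma 2.1). Here $\mathrm{GL}(H)$ is the group of $\mathbb Q$-linear automorphisms.

**Definition.** A homomorphism $\rho:\mathrm{Gal}_F\to\mathrm{GL}(H\otimes\mathbb A_f)$ is *reciprocal* if $\rho(\sigma)\in\mathrm{GL}(H)\,f_H(\sigma)$ for all $\sigma\in\mathrm{Gal}_F$.

The rational factor is not required to centralize or normalize anything.

We use Taelman's Shimura stacks $\mathrm{Sh}_{\mathcal K}[G,X]$. Thus $(G,X)$ is a Shimura datum whose centre $Z$ has $Z(\mathbb Q)$ discrete in $Z(\mathbb A_f)$. The group $\mathcal K$ is profinite, with a continuous homomorphism $j:\mathcal K\to G(\mathbb A_f)$ having finite kernel and open image. The stack is defined over $E(G,X)$.

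**Theorem A.** *Let $F$ be a number field.*

1. *Let $x=(h,g)$ be a special point of $\mathrm{Sh}_{\mathcal K}[G,X]$. Assume only that $F\supset E(G,X)$, so that $F$-points make sense. Let $H$ be a faithful representation of $G$, with the Hodge structure $h$. Then $\mathcal B(x,F)$ is in natural bijection with the set of homomorphisms $\kappa:\mathrm{Gal}_F\to\mathcal K$ for which $\sigma\mapsto g\,j(\kappa(\sigma))\,g^{-1}$ is reciprocal.*

2. *Let $A$ be a complex CM abelian variety. The Galois action on the Tate module identifies $\mathcal B(A,F)$ with the set of reciprocal homomorphisms $\mathrm{Gal}_F\to\mathrm{GL}(H_1(A,\hat{\mathbb Z}))$.*

3. *Let $Y$ be a complex K3 surface with CM by $E$, embedded in $\mathbb C$ by its action on $H^{2,0}$. The Galois action on cohomology identifies $\mathcal B(Y,F)$ with the set of reciprocal homomorphisms $\mathrm{Gal}_F\to \mathrm O(H^2(Y,\hat{\mathbb Z}(1)))$ that preserve the set of ample classes. Here $f_H(\sigma)$ is the identity on $\operatorname{Pic}Y$, and on the transcendental part it is the idele $f$ of $E$ given by*
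$$
\mathrm{art}_E(f)=\sigma^{-1}\iota\,\sigma\,\iota,\qquad f\bar f\in E^\times. \tag{2}
$$

4. *Let $H$ be a CM Hodge structure and $\ell$ a prime. A homomorphism $\rho_\ell:\mathrm{Gal}_F\to\mathrm{GL}(H\otimes\mathbb Q_\ell)$ is the $\ell$-component of a reciprocal one if and only if $n_\sigma:=\rho_\ell(\sigma)f_H(\sigma)_\ell^{-1}$ lies in $\mathrm{GL}(H)$ for all $\sigma$. That homomorphism is then $\sigma\mapsto n_\sigma f_H(\sigma)$.*

For $F\supset E$ this recovers the three main theorems of [Ta] (Remark 3.2). Even there it shows that Taelman's centralizer condition, and his polarization condition for abelian varieties, are automatic. Part (4) removes the other restriction he points out, the use of $\hat{\mathbb Z}$ in place of $\mathbb Z_\ell$.

### 1.3. Singular K3 surfaces

A complex K3 surface $Y$ is *singular* if it has Picard number 20. By Shioda–Inose [SI], these surfaces correspond bijectively to oriented positive definite even lattices $T$ of rank two, their transcendental lattices. Put $d=-\det T$. Call $Y$ *primitive* if the binary form $(x,x)/2$ on $T$ is primitive. This is automatic if $d$ is a fundamental discriminant.

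The *field of moduli* $F_Y$ is the fixed field of $\{\sigma:\sigma Y\cong Y\}$. It lies in every field of definition. The following is known.

- For primitive $Y$ one has $[F_Y:\mathbb Q]=|\mathrm{Cl}(d)^2|$, the number of classes per genus (Shimada [Sh], Schütt [Sc1], Laface [Laf]).
- $Y$ has a model over a subfield $\mathbb Q(j_1,j_2)$ of the ring class field of discriminant $d$, generated by two singular moduli [Sc1]. See [Ho] for a refinement for forms of order at most two, and [SS] for class number two.
- Schütt [Sc1, §7.3] raised the hope that the lower bound is always attained in the primitive case. An obstruction of Elkies and Schütt [Sc2] excludes this when the number of genera is very large.
- By explicit search, Elkies and Schütt [ES] found a singular K3 surface over $\mathbb Q$ for each of the 65 known imaginary quadratic fields whose class group is killed by 2.

Let $\omega(d)$ be the number of primes dividing $d$.

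**Theorem B.** *Let $Y$ be a primitive singular K3 surface of discriminant $d$.*

1. *Suppose that $\omega(d)\le 10$ and $d$ has odd conductor, or that $\omega(d)\le8$. Then $Y$ has a model over $F_Y$. The least degree of a field of definition is therefore $|\mathrm{Cl}(d)^2|$.*
2. *For infinitely many odd fundamental $d$ with $\omega(d)=11$, some $Y$ has no model over $F_Y$.*
3. *If $d$ has more than 20 odd prime factors, $Y$ has no model over $F_Y$. For infinitely many odd fundamental $d$ with $\omega(d)=20$, some $Y$ has one.*

So for odd fundamental discriminants, descent to the field of moduli always holds up to 10 primes and never holds beyond 20, and both bounds are sharp. The first assertion of (3) is a quantitative form of the Elkies–Schütt obstruction.

The parity restriction in [Sc1, §7.1] does not conflict with (1), because it requires the field to be stable under $\iota$. For example, the three surfaces with $d=-23$ are Galois conjugate, so each has a model over a cubic field.

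There are 101 known discriminants with $\mathrm{Cl}(d)^2=1$, all with $|d|\le7392$ and hence $\omega(d)\le 5$. Of these, $13,29,34,21,4$ have class number $1,2,4,8,16$ respectively. Under GRH the list is complete [We, Vo]. Theorem B(1) gives at once:

**Corollary C.** *All 439 primitive singular K3 surfaces with these discriminants have models over $\mathbb Q$. Under GRH, no other primitive singular K3 surface does.*

Our proof gives no equations. We do not claim that the constant 8 is optimal. For imprimitive surfaces we obtain only the criterion of Proposition 4.2.

## 2. The results we use

**(R1) CM motives** [DMOS, I §2; II §6; IV]. Consider the category of motives for absolute Hodge cycles over $\bar{\mathbb Q}$ generated by CM abelian varieties. The Betti realization $M\mapsto M_B$ is an equivalence onto CM Hodge structures, which are the representations of the Serre group $S$. The étale realizations are $M_f=M_B\otimes\mathbb A_f$ and $M_\ell=M_B\otimes\mathbb Q_\ell$. We call a map between étale realizations *rational* if it comes from a $\mathbb Q$-linear map between Betti realizations.

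Each $\sigma\in\mathrm{Gal}_{\mathbb Q}$ gives a conjugate motive $\sigma M$ and an isomorphism $\sigma_*:M_f\to(\sigma M)_f$. It is compatible with morphisms, tensor products and composition in $\sigma$. Every $M$ has a model over some number field $F_0$. A model gives isomorphisms $c_\tau:\tau M\to M$ for $\tau\in\mathrm{Gal}_{F_0}$, and its Galois representation is $\tau\mapsto c_\tau\tau_*$.

CM abelian varieties and CM K3 surfaces are defined over number fields. For a CM K3 surface, $h^2(Y)(1)$ is a CM motive [DMOS, II 6.25–6.26], [An].

**(R2) The Mumford–Tate conjecture in the CM case** [Po, Yu]. For a model of a CM motive $M$, the Zariski closure of the $\ell$-adic image of any open subgroup of Galois contains the Mumford–Tate group. Hence an element of $M_B$ fixed in $M_\ell$ by an open subgroup has type $(0,0)$.

**(R3) The theorem of Tate and Deligne** [Mi4, §4]. If $n$ is the indicator function of a CM type $\Phi$ of $K$, then (1) has a solution $f$, unique modulo $K^\times$. If $A$ has type $(K,\Phi)$, then $\sigma_*\circ f^{-1}:H_1(A,\mathbb A_f)\to H_1(\sigma A,\mathbb A_f)$ is rational and $K$-linear.

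**Lemma 2.1.** *Equation (1) always has a solution, unique modulo $K^\times$. If $M$ is a CM motive and $H=M_B$, then $\sigma_*f_H(\sigma)^{-1}$ is rational. Consequently $\rho$ is reciprocal if and only if every $\rho(\sigma)\sigma_*^{-1}:(\sigma M)_f\to M_f$ is rational.*

*Proof.* We may assume $H$ simple, and the case $\mathbb Q(m)$ is clear. Otherwise write $n=\sum m_i1_{\Phi_i}$ with CM types $\Phi_i$ and integers $m_i$. If $f_i$ solves (1) for $\Phi_i$, then $\prod f_i^{m_i}$ solves it for $n$. Multiplying $f_1$ by the quotient of two solutions for $n$ gives another solution for $\Phi_1$, so uniqueness follows from (R3).

Let $A_i$ have type $\Phi_i$. As a Hodge structure with $K$-action, $H$ is isomorphic to $\bigotimes H_1(A_i)^{\otimes m_i}$, with tensor products and duals taken over $K$. By (R1) this is an isomorphism of motives. Now apply (R3) to each factor. ∎

Next let $(G,X)$, $h$ and $H$ be as in Theorem A(1). By [Mi5, §5], the hypothesis on the centre implies that $Z^\circ$ is isogenous to the product of a split torus and a torus compact over $\mathbb R$. It also implies that $\mathrm{Sh}=\varprojlim_K\mathrm{Sh}_K(G,X)$ has
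$$\mathrm{Sh}(\mathbb C)=G(\mathbb Q)\backslash X\times G(\mathbb A_f).$$

The image in $G^{\rm ad}$ of the Mumford–Tate torus of $h$ is compact over $\mathbb R$, because it is fixed by the Cartan involution $\operatorname{ad}h(i)$. So the Mumford–Tate torus is also isogenous to a product of a split and a compact torus, and $h$ factors through $S$. Thus $H=M_B$ for a CM motive $M$. Let $h_\sigma$ be the Hodge structure on $(\sigma M)_B$.

**(R4) Langlands's reciprocity law.** *Let $\sigma$ fix $E(G,X)$. There is a $\mathbb Q$-linear isomorphism $u:(\sigma M)_B\to H$ with $u\sigma_*\in G(\mathbb A_f)$. For any such $u$ we have $uh_\sigma u^{-1}\in X$, and on the canonical model*
$$
\sigma[h,g]=[\,uh_\sigma u^{-1},\ u\sigma_*\,g\,]. \tag{3}
$$

This is Langlands's conjugation conjecture [Lan, §6], proved by Borovoi [Bo] and Milne [Mi1], together with the resulting description of the canonical model. See [DMOS, V §7], [Mi2, II §§4–5] and [Mi3]. Signs are normalized so that the canonical model of the Siegel variety is the moduli space, with the standard representation corresponding to $H_1$.

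Here is the translation from the form given in [Mi2]. There $(G,X)$ is twisted by the fibre $P_\sigma$ of the Taniyama group, an $S$-torsor with a canonical adelic point. The conjugation isomorphism sends $\sigma[h,g]$ to $[{}^\sigma h,{}^\sigma g]\in\mathrm{Sh}({}^\sigma G,{}^\sigma X)$. When $\sigma$ fixes $E(G,X)$, the torsor $P_\sigma\times^SG$ has a rational point. This point identifies the twisted Shimura variety equivariantly with $\mathrm{Sh}$, and the composite is the canonical descent datum.

By Deligne [DMOS, IV], $P_\sigma$ is the torsor of tensor isomorphisms $M_B\to(\sigma M)_B$, and its adelic point is $\sigma_*$. So ${}^\sigma h=h_\sigma$ and ${}^\sigma g=\sigma_*g\sigma_*^{-1}$. The rational points of $P_\sigma\times^SG$ are the maps $u^{-1}$, and the identification is $[y,g']\mapsto[uyu^{-1},ug'\sigma_*]$. This gives (3).

## 3. Proof of Theorem A

The main point is that rationality alone forces compatibility with Hodge structures.

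**Lemma 3.1 (rigidity).** *Let $M$ be a CM motive and $\rho_\ell:\mathrm{Gal}_F\to\mathrm{GL}(M_\ell)$ a homomorphism. Suppose that $u_\sigma:=\rho_\ell(\sigma)\sigma_*^{-1}$ is rational for every $\sigma$. Then:*

- (a) *for any model of $M$ over a number field, $u_\tau=c_\tau$ for all $\tau$ in an open subgroup;*
- (b) *each $u_\sigma$ is an isomorphism of motives $\sigma M\to M$;*
- (c) *$u_{\sigma\tau}=u_\sigma\circ\sigma(u_\tau)$.*

*Proof.* (a) We may assume that the model is over $F_0\supset F$. Let $\rho_0$ be its $\ell$-adic representation. The map
$$\tau\mapsto\rho_\ell(\tau)\rho_0(\tau)^{-1}=u_\tau c_\tau^{-1}$$
takes values in the countable set $\mathrm{GL}(M_B)$. Its fibres are the cosets of the closed subgroup of $\mathrm{Gal}_{F_0}$ on which $\rho_\ell=\rho_0$. This subgroup has countable index, so it is open by Baire's theorem.

(b) Choose a finite Galois extension $F'/\mathbb Q$ containing $F_0$ with $\rho_\ell=\rho_0$ on $\mathrm{Gal}_{F'}$. Conjugating the model gives a model of $\sigma M$ over $F'$, on which $\tau$ acts by $\sigma_*\rho_0(\sigma^{-1}\tau\sigma)\sigma_*^{-1}$. For $\sigma\in\mathrm{Gal}_F$ and $\tau\in\mathrm{Gal}_{F'}$,
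$$
u_\sigma\circ\sigma_*\rho_0(\sigma^{-1}\tau\sigma)\sigma_*^{-1}=\rho_\ell(\tau\sigma)\sigma_*^{-1}=\rho_0(\tau)\,u_\sigma .
$$
So $u_\sigma$ is a Galois-invariant Betti class of the CM motive $\underline{\mathrm{Hom}}(\sigma M,M)$. It is a morphism of Hodge structures by (R2), and of motives by (R1).

(c) The $\ell$-adic realization of $\sigma(u_\tau)$ is $\sigma_*u_\tau\sigma_*^{-1}$. Hence both sides have realization $\rho_\ell(\sigma\tau)(\sigma\tau)_*^{-1}$. ∎

**Proof of (4).** Necessity and uniqueness are clear. If all $n_\sigma$ are rational, Lemma 2.1 shows that Lemma 3.1 applies. Then $\rho(\sigma)=u_\sigma\sigma_*$ is an adelic homomorphism by (c). It is continuous by (a) and reciprocal by Lemma 2.1.

**Proof of (1).** The map $\mathrm{Sh}\to\mathrm{Sh}_{\mathcal K}[G,X]$ is a pro-étale $\mathcal K$-torsor. So a model of $x$ over $F$ consists of a $\mathcal K$-torsor $P$ over $F$, an equivariant $F$-morphism $P\to\mathrm{Sh}$, and a point $p\in P(\mathbb C)=P(\bar{\mathbb Q})$ above $[h,g]$.

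Pointed torsors $(P,p)$ correspond bijectively to homomorphisms $\kappa:\mathrm{Gal}_F\to\mathcal K$, through $\sigma p=p\kappa(\sigma)$. The morphism must be $pk\mapsto[h,g\,j(k)]$. Put $\rho(\sigma)=g\,j(\kappa(\sigma))g^{-1}$. The morphism is defined over $F$ exactly when
$$
\sigma[h,g]=[h,\rho(\sigma)g]\quad\text{for all }\sigma\in\mathrm{Gal}_F. \tag{4}
$$

Suppose (4) holds, and take $u$ as in (R4). By (3) there is $\gamma\in G(\mathbb Q)$ with $\rho(\sigma)=\gamma u\sigma_*$. So $\rho$ is reciprocal by Lemma 2.1.

Conversely, suppose $\rho$ is reciprocal. Then $u_\sigma=\rho(\sigma)\sigma_*^{-1}$ is rational and $u_\sigma\sigma_*\in G(\mathbb A_f)$, so we may use $u=u_\sigma$ in (3). Lemma 3.1(b) gives $u_\sigma h_\sigma u_\sigma^{-1}=h$, and (3) becomes (4).

**Proof of (2) and (3).** Let $W$ be $A$ or $Y$, viewed over $\bar{\mathbb Q}$, and let $M$ be $h_1(A)$ or $h^2(Y)(1)$. Isomorphisms between such objects over $\mathbb C$ are defined over $\bar{\mathbb Q}$, and they are determined by their action on $M_B$.

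A model over $F$ gives a descent datum $\varphi_\sigma:\sigma W\to W$, and its Galois representation is $\rho(\sigma)=\varphi_{\sigma*}\sigma_*$. This is reciprocal by Lemma 2.1, and it preserves ample classes in the K3 case. It determines the $\varphi_\sigma$, and hence the model.

Conversely, let $\rho$ be as in the statement. The map $u_\sigma=\rho(\sigma)\sigma_*^{-1}$ is rational and identifies the $\hat{\mathbb Z}$-lattices, so it identifies the integral Betti lattices. It is a Hodge isomorphism by Lemma 3.1(b). In the K3 case it is also an isometry taking ample classes to ample classes, since $\sigma_*$ and $\rho(\sigma)$ are. By Riemann's theorem or the global Torelli theorem [Hu, Ch. 7], it is induced by a unique isomorphism $\varphi_\sigma:\sigma W\to W$.

The $\varphi_\sigma$ satisfy the cocycle condition by (c). By (a), on an open subgroup they agree with the descent datum of a model of $W$ over a number field. As $W$ is projective, Galois descent gives a model over $F$. Its representation is $\rho$.

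It remains to check (2). On the transcendental part, $n(\mathrm{id})=-1$, $n(\iota)=1$, and $n=0$ otherwise. Take $w_{\rm id}=1$ and put $v=w_{\sigma|E}$. The product in (1) is $(v^{-1}\sigma)^{-1}\,(\iota v)^{-1}\sigma\iota=\sigma^{-1}\iota\sigma\iota$. ∎

**Remark 3.2.** Suppose $\sigma$ fixes the reflex field of $h$. The Shimura–Taniyama theorem gives an isomorphism $c:\sigma M\to M$ such that $c\sigma_*$ represents $\mathrm{rec}(\sigma)$. So for $F\supset E$, being reciprocal means $\rho(\sigma)\in\mathrm{GL}(H)\,\mathrm{rec}(\sigma)$. The rational factor is $u_\sigma c^{-1}$, which centralizes the Mumford–Tate torus by Lemma 3.1(b). This is Taelman's condition.

## 4. A descent criterion for singular K3 surfaces

Let $Y$ be any singular K3 surface. Put $N=\operatorname{Pic}Y$, $V=T\otimes\mathbb Q$ and $K=\mathbb Q(\sqrt d)$. Let $D=T^*/T\cong N^*/N$ be the discriminant group, with its quadratic form.

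Let $U=\mathrm{SO}(V)$ be the norm-one torus of $K$, and let $c\in\mathrm O(V)$ be a rational reflection. The group $U(\mathbb Q)$ is discrete and normal in
$$\mathcal N=U(\mathbb A_f)\sqcup c\,U(\mathbb A_f).$$
The Artin map identifies $\mathbb A_{K,f}^\times/K^\times$ with $\mathrm{Gal}_K^{\rm ab}$. For $\tau\in\mathrm{Gal}_K$ with image $\mathrm{art}_K(s)$, put
$$
r(\tau)=\bar s/s,\qquad r(\iota\tau)=c\cdot\bar s/s .
$$
Since $\iota\tau\iota$ corresponds to $\bar s$ and $ctc^{-1}=\bar t$, this defines a continuous homomorphism $r:\mathrm{Gal}_{\mathbb Q}\to\mathcal N/U(\mathbb Q)$.

**Lemma 4.1.** *Let $k\in\mathrm O(V\otimes\mathbb A_f)$. Then $k\sigma_*^{-1}$ is a rational Hodge isometry $V(\sigma Y)\to V$ if and only if $k$ lies in the coset $r(\sigma)$.*

*Proof.* For $\sigma=\tau$ and for $\sigma=\iota\tau$, the idele $f=\bar s/s$ solves (2). By Lemma 2.1, $\sigma_*f^{-1}:V\to V(\sigma Y)$ is a rational isometry. It is $K$-linear for the conjugate action of $K$ on $V(\sigma Y)$. Under that action, $K$ acts on $H^{2,0}(\sigma Y)$ through $\sigma|_K$. So $\sigma_*f^{-1}$ respects the two Hodge lines if $\sigma\in\mathrm{Gal}_K$ and swaps them otherwise. The isometries of $V$ respecting these lines form $U(\mathbb Q)$, and those swapping them form $c\,U(\mathbb Q)$. ∎

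Let $\mathcal G\subset\mathcal N$ be the stabilizer of $T\otimes\hat{\mathbb Z}$, a compact open subgroup. By [SI], $\sigma Y\cong Y$ if and only if the transcendental lattices are Hodge isometric. Hence Lemma 4.1 gives
$$
\mathrm{Gal}_{F_Y}=\{\sigma:\ r(\sigma)\cap\mathcal G\neq\emptyset\}. \tag{5}
$$

**Proposition 4.2.** *$Y$ has a model over a number field $F$ if and only if there are homomorphisms $\rho_T:\mathrm{Gal}_F\to\mathcal G$ and $\rho_N:\mathrm{Gal}_F\to\mathrm O(N)$ such that $\rho_T$ lifts $r$ and the two induce the same action on $D$.*

*Proof.* A model gives such a pair by Lemma 4.1.

Conversely, take such a pair. Multiply both homomorphisms by the sign character describing the action of $\rho_N$ on the two components of $\{x\in N_{\mathbb R}:x^2>0\}$. Then $\rho_N$ preserves the positive cone, and $\rho_T$ still lifts $r$.

The stabilizer of the positive cone in $\mathrm O(N)$ is the semidirect product of the Weyl group, which is normal, and the stabilizer of the ample cone [Hu, Ch. 8]. The Weyl group acts trivially on $D$. After composing $\rho_N$ with the projection, we may therefore assume that it preserves the ample cone.

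Now $\rho_N\oplus\rho_T$ preserves $H^2(Y,\hat{\mathbb Z}(1))$, because the two actions on $D$ agree. It is reciprocal, because $\rho_T(\sigma)\in\mathrm O(V)\,\bar s/s$. Apply Theorem A(3). ∎

**Corollary 4.3.** *Let $Y$ be primitive with $d<-4$. If some elementary abelian 2-subgroup of $\mathrm O(N)$ maps onto $\mathrm O(D)$, then $Y$ has a model over $F_Y$.*

*Proof.* The hypothesis implies that $\mathrm O(D)$ is an elementary abelian 2-group and that $\mathrm O(N)\to\mathrm O(D)$ has a section. We have $\mathcal G\cap U(\mathbb Q)=\mathrm{SO}(T)=\{\pm1\}$. Also $-1\ne1$ on $D$, since $D$ is generated by two elements and $|D|>4$.

Choose a character $\mathrm O(D)\to\{\pm1\}$ that is nontrivial on $-1$, and let $\mathcal G'$ be the kernel of its pullback to $\mathcal G$. Then $\mathcal G'$ maps homeomorphically onto the image of $\mathcal G$ in $\mathcal N/U(\mathbb Q)$. By (5), $r$ lifts to $\rho_T:\mathrm{Gal}_{F_Y}\to\mathcal G'$. Composing with $\mathcal G'\to\mathrm O(D)$ and the section gives $\rho_N$. ∎

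## 5. Lifting the orthogonal group of the discriminant form

**Proposition 5.1.** *Under the hypotheses of Theorem B(1), some elementary abelian 2-subgroup of $\mathrm O(N)$ maps onto $\mathrm O(D)$.*

We construct a lattice with evident commuting involutions that agrees with $N(-1)$ away from 2. We then modify it at 2 without losing the involutions.

For an even lattice write $Q(x)=(x,x)/2$. The symbol $\langle a_1,\dots,a_n\rangle$ denotes a lattice with an orthogonal basis on which $Q$ takes the values $a_i$. Determinants are Gram determinants, and $L_p=L\otimes\mathbb Z_p$.

Put $N'=N(-1)$. It has signature $(19,1)$, determinant $d$, and the same discriminant form as $T$. By [Ni, Cor. 1.13.3] it is unique in its genus, and it is the orthogonal sum of $T$, $E_8^2$ and a hyperbolic plane.

Let $p\mid d$ be odd, and let $q$ be the exact power of $p$ dividing $d$. By primitivity,
$$N'_p\cong(\text{unimodular})\oplus\langle b_p\,q\rangle,$$
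with a unit $b_p$ that is well defined modulo squares. So $D_p$ is cyclic and $\mathrm O(D_p)=\{\pm1\}$.

### Step 1. Modifying a lattice at 2

Call an even lattice $L$ of signature $(19,1)$ an *approximation* if:

- $\det L/d$ is a power of 4, and
- $L_p\cong(\text{unimodular})\oplus\langle b_pq\rangle$ for every odd $p\mid d$.

Then $L_p\cong N'_p$ for all odd $p$. By Hilbert reciprocity, $L\otimes\mathbb Q_2\cong N'\otimes\mathbb Q_2$.

Suppose that $\Gamma\subset\mathrm O(L)$ preserves a $\mathbb Z_2$-lattice $\Lambda\subset L\otimes\mathbb Q_2$ isometric to $N'_2$. Then $\Gamma$ acts on the lattice in $L\otimes\mathbb Q$ whose completions are $\Lambda$ and the $L_p$ for odd $p$. This lattice is in the genus of $N'$, so it is isometric to $N'$.

Call $y\in L\otimes\mathbb Q_2$ a *root* if $Q(y)\in\mathbb Z_2^\times$. The reflection $s_y(t)=t-(t,y)y/Q(y)$ in a root preserves every even $\mathbb Z_2$-lattice containing $y$, and acts trivially on its discriminant group.

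We use two standard facts about nondegenerate quadratic spaces over $\mathbb Q_2$ [OM, 91:2 and 63:21]. All maximal even lattices in a given space are isometric. A space of dimension $n$ embeds in every space of dimension at least $n+3$.

### Step 2. The involutions

For an odd prime $p\mid d$, choose a prime $a\nmid 2p$ with
$$\Big(\frac{2a}p\Big)=\Big(\frac{b_p}p\Big),\qquad\Big(\frac{-2q}a\Big)=1 .$$
This is possible by Dirichlet's theorem. Indeed, multiplying the class of $a$ modulo 8 by 5, while fixing it modulo $p$, changes only the second symbol.

Write $2q=ac-b^2$ with integers $b,c$. The *block* of $p$ is the positive definite lattice with $Q=ax^2+2bxy+cy^2$. It has determinant $8q$ and is isometric to $\langle a,2q/a\rangle$ over $\mathbb Z[1/a]$. We also allow *dummy blocks* $\langle1,2\rangle$, for which $q=1$.

We will take
$$L=B_1\oplus\dots\oplus B_m\oplus\mathbb Zw_0\oplus L^\circ,\qquad Q(w_0)=2u_0,\quad u_0=\pm1,$$
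where the $B_i$ are blocks. Let $\gamma_i$ be $-1$ on $B_i\oplus\mathbb Zw_0$ and $+1$ on the other summands. These involutions commute. If $B_i$ is the block of $p$, then $\gamma_i$ acts as $-1$ on the $p$-part of the discriminant group and trivially on the other odd parts.

Over $\mathbb Z_2$, the block $B_i$ has an orthogonal basis $x_i,w_i$ with $Q(x_i)=a_i$ and $Q(w_i)=2u_i$, where $a_i,u_i$ are units. Passing to the orthogonal basis $x_i+w_i,\ 2u_ix_i-a_iw_i$ replaces $u_i$ by $u_ia_i(a_i+2u_i)\equiv-u_i\pmod 4$. So we may assume that $u_i\equiv u_0\pmod4$ for all $i$.

Put $z_i=w_i/2$ for $0\le i\le m$, so that $(z_i,z_i)=u_i$. The lattice $I=\bigoplus\mathbb Z_2z_i$ is odd and unimodular. Let $I^{\rm ev}$ be its even sublattice, and put
$$R=I^{\rm ev}\oplus\bigoplus_{i=1}^m\mathbb Z_2x_i .$$
This is an even lattice of rank $2m+1$. The three vectors
$$x_i,\qquad z_i+z_0,\qquad u_0z_i-u_iz_0$$
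lie in $R$ and are mutually orthogonal. Their $Q$-values are $a_i$, $(u_i+u_0)/2$ and $u_0u_i(u_i+u_0)/2$, so they are roots. The product of their reflections is $\gamma_i$. Therefore:

> **(∗)** Every even lattice $\Lambda\supset R$ in $L\otimes\mathbb Q_2$ is preserved by all the $\gamma_i$, and they act trivially on $\Lambda^*/\Lambda$.

### Step 3. The group $\mathrm O(D_2)$

Let $d$ be even, with $2^{k+2}\,\|\,d$. Then $T_2=\langle a,2^kb\rangle$ with units $a,b$, in a basis $e_1,e_2$. The group $D_2$ is generated by $g_1=e_1/2$ and $g_2=e_2/2^{k+1}$, and
$$Q(xg_1+yg_2)=ax^2/4+by^2/2^{k+2}\in\mathbb Q_2/\mathbb Z_2 .$$

If $k=0$, the three nonzero elements have values $a/4$, $b/4$ and $(a+b)/4$. So $\mathrm O(D_2)$ has order 2 if $a\equiv b\pmod 4$, that is, if $d\equiv12\pmod{16}$. Otherwise it is trivial.

If $k\ge1$, an isometry is determined by the image $xg_1+yg_2$ of $g_2$, because $g_2^\perp=\{0,g_1\}$. This image satisfies
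$$2^kax^2+b(y^2-1)\equiv0\pmod{2^{k+2}}.$$
So $y$ is odd, and $x\in\{0,1\}$ determines $y$ modulo $2^{k+1}$ up to sign. Reducing modulo 8 shows that $x=1$ forces $k\ge3$. Thus $\mathrm O(D_2)=\{\pm1\}$ for $k=1,2$.

For $k\ge3$ put $v=2e_1+e_2$. Then $Q(v)=4u$ with $u=a+2^{k-2}b$ a unit, and $(v,T_2)\subset4\mathbb Z_2$. So $s_v$ preserves $T_2$, and
$$s_v(g_2)=g_2-(b/u)(g_1+2^{k-1}g_2)$$
has $x=1$. Hence $\mathrm O(D_2)=\{\pm1,\pm s_v\}$.

Finally, if $d\equiv8$ or $12\pmod{16}$, the formula for $Q$ shows that $D_2$ has no nonzero isotropic element. In these cases, as for odd $d$, the even lattice $N'_2$ is maximal.

### Step 4. The four cases

The conductor of $d$ is even exactly when $d\equiv0,4\pmod{16}$. Choose $L$ as follows.

| case | $d$ | $m$ | $u_0$ | $L^\circ$ | $\det L$ |
|---|---|---|---|---|---|
| (a) | odd | 9 | $-\epsilon$ | $\langle\epsilon q_0\rangle$ | $2^{30}d$ |
| (b) | $8 \bmod 16$ | 9 | 1 | $\langle-2\rangle$ | $2^{28}d$ |
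| (c) | $12 \bmod 16$ | 9 | 1 | $\langle-1\rangle$ | $2^{28}d$ |
| (d) | $0,4 \bmod 16$ | 7 | 1 | $\langle4\eta,-\eta,1,1,2^k\rangle$ | $2^{28}d$ |

In case (a), $|d|\equiv3\pmod4$, so some prime $p_0\equiv3\pmod4$ divides $d$. Let $q_0$ be its exact power in $d$, and put $\epsilon=(b_{p_0}/p_0)$. We use one block for each other prime dividing $d$.

In the other cases we use one block for each odd prime dividing $d$. The sign $\eta=\pm1$ is chosen below.

By hypothesis at most $m$ blocks are needed, and we fill up with dummy blocks. In every case $L$ is an approximation. It remains to choose $\Lambda$, and sometimes one further involution $\delta$.

**Cases (a) and (b).** Let $\Lambda$ be a maximal even lattice containing $R$. Since $N'_2$ is maximal, $\Lambda\cong N'_2$. Put $\delta=1$.

**Case (c).** Let $x_0$ generate $L^\circ$. The ten orthogonal roots $x_0,\dots,x_9$, together with the vectors $(x_{2i}+x_{2i+1})/2$ for $0\le i\le4$, span an integral unimodular lattice $I'$. Put $J=I\oplus I'$, and let $\Lambda$ be its even sublattice, which has index 2. Then $\Lambda\supset R$. The determinants of $\Lambda$ and of the maximal lattice $N'_2$ both have valuation 2. So $\Lambda$ is maximal and $\Lambda\cong N'_2$.

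Let $\delta$ be the reflection in $w_0$. It preserves $L$, $J$ and $\Lambda$. Take $t\in\Lambda^*\setminus J$. Since $J=\Lambda+\mathbb Z_2z_0$ is self-dual and $2z_0\in\Lambda$, the number $2(t,z_0)$ is a unit. Hence $\delta t-t=-2(t,z_0)z_0\notin\Lambda$. So $\delta$ generates $\mathrm O(D_2)$.

**Case (d).** Write $N'_2=\mathbb Z_2e_1\oplus\mathbb Z_2e_2\oplus P$. Here $P$ is even unimodular of rank 18 and contains a hyperbolic plane. If $k<3$, put $\eta=1$.

If $k\ge3$, choose $\eta\equiv a+2^{k-2}b\pmod4$, and choose $y\in P$ with $4Q(y)=\eta-a-2^{k-2}b$. Replace $e_1$ by $e_1+2y$. The new vector is a root orthogonal to $e_2$ that pairs evenly with $N'_2$. So we again have a decomposition $N'_2=\mathbb Z_2e_1\oplus\mathbb Z_2e_2\oplus P$, with a new even unimodular $P$. Now $v=2e_1+e_2$ has $Q(v)=4\eta$.

Since $R$ has rank 15, the space $R\otimes\mathbb Q_2$ embeds in $P\otimes\mathbb Q_2$. The image of $R$ lies in a maximal even lattice, which is isometric to $P$. So $R$ embeds in $P$. If $k\ge 3$, extend this embedding by sending the first basis vector $v'$ of $L^\circ$ to $v$.

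By Witt's theorem the embedding extends to an isometry $L\otimes\mathbb Q_2\to N'\otimes\mathbb Q_2$. Let $\Lambda\supset R$ be the preimage of $N'_2$. Put $\delta=s_{v'}$ if $k\geq3$, and $\delta=1$ otherwise. By Step 3, $\delta$ preserves $\Lambda$, and $-1$ and $\delta$ generate $\mathrm O(D_2)$.

**Conclusion.** In every case $\Gamma=\langle-1,\delta,\gamma_1,\dots,\gamma_m\rangle$ is an elementary abelian 2-subgroup of $\mathrm O(L)$. It preserves $\Lambda$ by (∗), so by Step 1 it acts on a copy of $N'$. The $\gamma_i$ generate the factors $\mathrm O(D_p)$ for the primes $p$ that have a block. Modulo these, $-1$ and $\delta$ generate the one remaining factor, which is $\mathrm O(D_{p_0})$ or $\mathrm O(D_2)$. This proves Proposition 5.1. ∎

## 6. Proof of Theorem B

**Part (1).** For $d<-4$, combine Proposition 5.1 and Corollary 4.3. For $d=-3,-4$, the model of [Sc1] is already defined over $\mathbb Q$.

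**A necessary condition.** Let $Y$ be primitive with $d<-4$, and suppose it has a model over $F_Y$. Let $\rho_T,\rho_N$ be as in Proposition 4.2, and let $\Gamma\subset\mathrm O(N')$ be the finite image of $\rho_N$. For odd $p\mid d$, let $\psi_p:\Gamma\to\{\pm1\}$ be the action on $D_p$.

*The characters $\psi_p$ are pairwise distinct.* To see this, let $s$ be the idele equal to $\sqrt d$ at $p$ and to 1 elsewhere. Then $\bar s/s$ is $-1$ at $p$ and 1 elsewhere, so it lies in $\mathcal G$. Choose $\tau\in\mathrm{Gal}_K$ above $\mathrm{art}_K(s)$. By (5) it fixes $F_Y$, and $\rho_T(\tau)=\pm\bar s/s$. So $\tau$ acts with opposite signs on $D_p$ and on $D_{p'}$, for every other odd $p'\mid d$.

Let $\Delta\subset\Gamma$ be a subgroup and $\psi$ a character $\Delta\to\{\pm1\}$. Let $N'(\psi)\subset N'$ be its eigenlattice. Eigenlattices of distinct characters are orthogonal. If $\ell\nmid|\Delta|$, the self-adjoint projector $|\Delta|^{-1}\sum_\gamma\psi(\gamma)\gamma$ is $\ell$-integral. Hence:

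> **(∗∗)** For $\ell\nmid|\Delta|$, the lattice $N'(\psi)_\ell$ is an orthogonal summand of $N'_\ell$, and its discriminant group is the $\psi$-part of $D_\ell$.

Take for $\Delta$ a Sylow 2-subgroup of $\Gamma$. The $\psi_p$ remain distinct on $\Delta$, and by (∗∗) each $N'(\psi_p)$ is nonzero. So $d$ has at most 20 odd prime factors. This is the first assertion of (3).

**Choosing a genus.** Let $d$ be odd and fundamental, and let $t$ be the number of its prime factors congruent to 3 modulo 4. If the form $Q$ on $T$ represents an integer $a$ prime to $d$, then $T_p\cong\langle a,a|d|\rangle$ for $p\mid d$. So we may take $b_p=a|d|/p$.

By Gauss's genus theory, the signs $(a/p)$ can be prescribed arbitrarily, subject to their product being 1. By quadratic reciprocity, the signs $(b_p/p)$ can therefore be prescribed arbitrarily, subject to
$$
\prod_{p\mid d}\Big(\frac{b_p}p\Big)=(-1)^{t(t-1)/2}. \tag{6}
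$$

**Part (2).** Let $-d$ be a product of eleven distinct primes congruent to $-1$ modulo $8\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$. Then $d$ is an odd fundamental discriminant. Modulo each $p\mid d$, every prime $\ell\le19$ is a square. Here $t=11$, so by (6) there is a $T$ with $(b_p/p)=-1$ for all $p\mid d$.

Suppose the corresponding $Y$ has a model over $F_Y$, and take $\Delta=\Gamma$. A finite subgroup of $\mathrm{GL}_{20}(\mathbb Z)$ has order divisible only by primes at most 19. So by (∗∗) the eleven eigenlattices $N'(\psi_p)$ are nonzero.

Suppose $N'(\psi_p)$ has rank one. By (∗∗) it is $\langle\pm pn\rangle$, where $n$ is a product of primes at most 19, and $(\pm n/p)=(b_p/p)=-1$. As $n$ is a square modulo $p$, the sign is negative.

Since $N'$ has signature $(19,1)$, this can happen for at most one $p$. The eleven eigenlattices therefore have total rank at least $2\cdot10+1=21$, a contradiction.

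**Part (3), second assertion.** Let $d=-p_1\cdots p_{20}$ with distinct primes $p_1,\dots,p_{19}\equiv1$ and $p_{20}\equiv3\pmod4$. By (6) there is a $T$ for which every $b_p$ is a square. Then
$$L=\langle-p_1,p_2,\dots,p_{20}\rangle$$
is an approximation, with $\det L=2^{20}d$.

Its basis vectors are roots over $\mathbb Z_2$. So the twenty coordinate reflections preserve any maximal even lattice $\Lambda\supset L_2$, and such a lattice is isometric to $N'_2$. By Step 1 they act on a copy of $N'$, where they map onto generators of $\mathrm O(D)=\{\pm1\}^{20}$. Corollary 4.3 gives a model over $F_Y$. ∎
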